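\documentclass[aip,jmp,amsmath,amssymb,reprint,onecolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\begin{document}

\title{Stationary rigidly rotating cylindrical fluids with radial pressure: general solution and regular bounded sources}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Einstein equations for a stationary, rigidly rotating cylinder of fluid with purely radial pressure are solved in general. C\'el\'erier divided this problem into three classes and integrated the first, obtaining a negative pressure and no regular axis. It is shown here that this first class actually carries an azimuthal stress, and that the second class, left unintegrated, contains every solution. The problem is reduced to two uncoupled linear equations with one free function, and is also integrated by quadratures. A single explicit formula covers all the regular bounded cylinders that have nonnegative pressure, obey the dominant energy condition and are free of closed timelike curves. A two-parameter class is then given in closed form. Each member has a smooth axis and a finite radius, satisfies $0<P_r<\rho/2$ between the axis and the boundary, and matches a Lewis vacuum. Every exterior mass parameter $0<\lambda<1/4$ is reached without causality violation. Finally, the angular velocity and the angular momentum per unit length of any such causal cylinder with a Weyl class exterior are shown to obey $0<\Omega j\leq\lambda^2$, with equality only for van Stockum's dust.
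\end{abstract}

\maketitle

\section{Introduction} \label{intro}

This article deals with the interior spacetimes of General Relativity (GR) generated by a stationary cylinder of fluid in rigid rotation, whose only nonzero principal stress is the radial one, $P_r$. The pressureless limit is the dust of Lanczos \cite{L24} and van Stockum \cite{vS37}, and the exterior is the Lewis vacuum \cite{L32}. The equations for arbitrary principal stresses were set up by Debbasch et al.\ \cite{D06}. C\'el\'erier then studied one stress at a time: axial \cite{C21,C22a}, azimuthal \cite{C21b} and radial \cite{C22}.

In the radial case \cite{C22}, a factorized equation was used to define three classes. Class I was integrated, with a negative pressure and without elementary flatness on the axis. Classes II and III were left open. Special solutions with a constant ratio $h=P_r/\rho$ follow from the method of Bolokhov, Bronnikov and Skvortsova \cite{B19}, but a constant $h\neq0$ is incompatible with a regular axis (Sec.~\ref{axis}). The irrotational problem, treated in Ref.~\onlinecite{C23}, is a different one. No regular rigidly rotating cylinder with a nonzero, purely radial pressure seems to be known.

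Here the problem is solved in general, and regular bounded sources with positive pressure are obtained in closed form. Two of the tools have antecedents. A reduction to a linear equation containing an arbitrary function was achieved by Krasi\'nski for rigidly rotating perfect fluids \cite{K78,S03}. The idea of selecting a generating function so that a field equation becomes an algebraic quadratic was used by Fodor for static spheres \cite{F00}. The exterior is interpreted in the star-fixed frame of Costa, Nat\'ario and Santos \cite{CNS21}.

The plan is the following. Section \ref{eqs} reduces the field equations, and Sec.~\ref{classes} settles the status of the three classes. The general solution is derived in Sec.~\ref{general}. Bounded cylinders and their exteriors are analyzed in Sec.~\ref{bounded}. The closed-form class is the subject of Sec.~\ref{family}, and Sec.~\ref{concl} concludes.

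\section{Equations describing the problem} \label{eqs}

In geometric units, with $\kappa=8\pi$ and coordinates corotating with the fluid, the metric is
\begin{equation}
ds^2=-f\,dt^2+2k\,dt\,d\phi+l\,d\phi^2+e^{\mu}(dr^2+dz^2),\qquad D^2=fl+k^2. \label{metric}
\end{equation}
Its coefficients are smooth functions of $r$, and $\phi$ has period $2\pi$. The $(t,\phi)$ block is denoted $\mathcal G_{ab}$. The fluid has 4-velocity $V=f^{-1/2}\partial_t$, so that $f>0$ in the matter, and energy density $\rho$. The stresses $P_z$ and $P_\phi$ are kept for the moment. The problem to be solved is $P_z=P_\phi=0$.

\subsection{Field equations}

Let $Y=(f'l'+k'^2)/(2D^2)$, a prime denoting $d/dr$. The Einstein tensor is \cite{D06,C22}
\begin{gather}
2e^{\mu}G_{ab}=\Big(\mu''+\frac{2D''}{D}-3Y\Big)\mathcal G_{ab}-\mathcal G_{ab}''+\frac{D'}{D}\mathcal G_{ab}', \label{Gab}\\
G_{rr}=\frac{\mu'D'}{2D}+\frac Y2=\kappa P_re^{\mu},\qquad G_{rr}+G_{zz}=\frac{D''}{D}=\kappa(P_r+P_z)e^{\mu}. \label{Grr}
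\end{gather}
The combination $kG_{tt}+fG_{t\phi}=0$ integrates to
\begin{equation}
kf'-fk'=2cD,\qquad\text{whence}\qquad Y=\frac{f'D'}{fD}-\frac{f'^2}{2f^2}+\frac{2c^2}{f^2}. \label{first}
\end{equation}
The vorticity scalar is $\omega=c/(fe^{\mu/2})$. Since the fluid rotates, $c\neq0$, and $\phi$ is oriented so that $c>0$.

Two equations of the block (\ref{Gab}) remain, and they can be taken to be its $tt$ component and its trace. Using $\mathcal G^{ab}\mathcal G'_{ab}=2D'/D$ and $\mathcal G^{ab}\mathcal G''_{ab}=2D''/D+2D'^2/D^2-4Y$, they read
\begin{align}
2\kappa\rho e^{\mu}&=-\mu''-\frac{2D''}{D}+\frac{f''}{f}-\frac{f'D'}{fD}+3Y, \label{tt}\\
\kappa(P_\phi-\rho)e^{\mu}&=\mu''+\frac{D''}{D}-Y. \label{trace}
\end{align}
Eliminating $\rho$ and inserting (\ref{first}) gives
\begin{equation}
2\kappa P_\phi e^{\mu}=\mu''+\frac{f''}{f}-\frac{f'^2}{2f^2}+\frac{2c^2}{f^2}. \label{Pphi}
\end{equation}
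Equations (\ref{Grr}), (\ref{first}), (\ref{trace}) and (\ref{Pphi}) are equivalent to the full set.

\subsection{Reduced system}

A dimensionless radial coordinate is defined by $d\tau=c\,dr/f$, and a dot denotes $d/d\tau$. Let
\begin{equation}
\alpha=\frac{\dot f}{2f},\quad \beta=\frac{\dot\mu}{2},\quad v=\frac{\dot D}{D},\quad A=-\frac kf,\quad B=\frac Df,\quad \varepsilon=\frac{\kappa\rho}{\omega^2},\quad p=\frac{\kappa P_r}{\omega^2},
\end{equation}
and
\begin{equation}
u=\alpha+\beta,\qquad g=\alpha-\beta,\qquad w=v-u,\qquad \zeta=\dot B/B=v-2\alpha=w-g.
\end{equation}
Equation (\ref{first}) becomes $\dot A=2B$. Any function $y$ satisfies $y''=(c/f)^2(\ddot y-2\alpha\dot y)$. Hence, in units of $c^2/f^2=\omega^2e^\mu$, the quantities $f''/f$, $\mu''$, $D''/D$ and $Y$ are respectively
\[
2\dot\alpha,\qquad 2\dot\beta-4\alpha\beta,\qquad \dot v+v\zeta,\qquad 2\alpha v-2\alpha^2+2 .
\]
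Equations (\ref{Grr}) and (\ref{Pphi}) then give
\begin{equation}
p=1+uv-\alpha^2, \label{p}
\end{equation}
together with $\kappa P_\phi/\omega^2=\dot u-\mathcal U$ and $\kappa P_z/\omega^2=\dot v-\mathcal V$, where
\begin{equation}
\mathcal U=2\alpha u-\alpha^2-1=u^2-\beta^2-1,\qquad \mathcal V=p-v\zeta .
\end{equation}
The radial pressure problem is therefore equivalent to
\begin{equation}
\dot u=\mathcal U(u,\alpha),\qquad \dot v=\mathcal V(u,v,\alpha). \label{system}
\end{equation}
The difference of these two equations is
\begin{equation}
\dot w=2-w\zeta, \label{w}
\end{equation}
that is, $d(wB)/d\tau=2B$. Thus $A=wB+\text{const}$, with no further integration.

\subsection{Energy density and conservation law}

With $P_z=P_\phi=0$, Eq.~(\ref{trace}) reads
\begin{equation}
\varepsilon-p=-2(\dot\beta+\zeta\beta). \label{beta}
\end{equation}
Since $2\beta=u-g$ and $p-\dot u-u\zeta=2$, one finds
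\begin{equation}
\varepsilon=2+\dot g+g\zeta. \label{eps}
\end{equation}
Subtracting $\dot g$ from (\ref{w}) now yields
\begin{equation}
\dot\zeta=4-\varepsilon-\zeta^2,\qquad\text{or}\qquad \ddot B=(4-\varepsilon)B. \label{zeta}
\end{equation}
The Bianchi identity \cite{C22} takes the form
\begin{equation}
\dot Q=-\alpha\rho De^{\mu/2},\qquad Q=P_rDe^{\mu/2}. \label{bianchi}
\end{equation}

\subsection{Axisymmetry and regularity conditions} \label{axis}

The axis $r=\tau=0$ is called regular when $f$, $e^\mu$, $D/r$ and $k/r^2$ are smooth even functions of $r$, with $f=e^\mu=D/r=1$ at $r=0$. The metric is then smooth in the Cartesian coordinates $(r\cos\phi,r\sin\phi)$. In particular, it is elementarily flat and its curvature is finite there.

In this case $\alpha$ and $\beta$ are odd in $\tau$, $v=1/\tau+O(\tau)$, and (\ref{system}) gives $u=-\tau+O(\tau^3)$. It follows that
\begin{equation}
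p(0)=0,\qquad Q(0)=0,\qquad A=wB-1/c. \label{axisdata}
\end{equation}
If $h$ is a nonzero constant, (\ref{bianchi}) becomes $\dot Q=-\alpha Q/h$, so that $Q\equiv0$. Such a fluid cannot have a regular axis.

\section{Status of the three classes} \label{classes}

The classes are those of the 2022 preprint \cite{C22}, to which the comments of this section refer.

\emph{Class II} is defined by the vanishing of the right-hand side of (\ref{Pphi}). This is the field equation $P_\phi=0$ itself. Every solution with purely radial pressure thus belongs to Class II, and the factorized equation of Ref.~\onlinecite{C22} does not split the problem into alternatives.

\emph{Class I} is defined by $\mu'+f'/f=0$. Substitution into (\ref{Pphi}) gives
\begin{equation}
\kappa P_\phi e^{\mu}=\frac{f'^2+4c^2}{4f^2}>0 .
\end{equation}
This class therefore contains no rotating fluid with purely radial pressure. The metric displayed in Ref.~\onlinecite{C22} has $f'^2=4c^2(1-4h)/(1-2h)$ and $\kappa\rho e^\mu=2c^2/[(1-2h)f^2]$. Its source consequently has $P_\phi=(1-3h)\rho$, which exceeds $\rho$ in the range $h<0$ retained there.

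\emph{Class III} is a subset of Class II. Its defining equation is reduced in Ref.~\onlinecite{C22} to
\[
(1-h)\frac{f'}{f}\Big(\frac{f'}{2f}-\frac{D'}{D}\Big)=(1+h)\mu'\Big(\frac{f'}{2f}+\frac{D'}{D}\Big),
\]
which, in the present variables, is $\varepsilon(uv-\alpha g)=p(gv-\alpha u)$. At a regular axis, the factor multiplying $\varepsilon$ tends to $-1$, while the one multiplying $p$ stays bounded. Equation (\ref{bianchi}) then gives $|\dot Q|\leq C|Q|$ near the axis, for some constant $C$. Since $Q(0)=0$, both $P_r$ and $\rho$ vanish there identically. Hence Class III contains no fluid extending to a regular axis.

The whole problem is thus the integration of Class II.

\section{General solution} \label{general}

\subsection{Solving for the metric functions} \label{linear}

Take $g$ as the free function, so that $\alpha=(u+g)/2$. The first equation (\ref{system}) and Eq.~(\ref{w}) become two separate Riccati equations,
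\begin{equation}
\dot u=\tfrac14(3u^2+2gu-g^2)-1,\qquad \dot w=2+gw-w^2 .
\end{equation}
Introduce the positive functions
\[
\Gamma=(fe^{-\mu})^{1/2},\qquad \Phi=(fe^\mu)^{-3/8},\qquad \Psi=D(fe^\mu)^{-1/2}.
\]
Their logarithmic derivatives are $g$, $-3u/4$ and $w$. The Riccati equations are then equivalent to
\begin{align}
\ddot\Phi-\tfrac12g\dot\Phi-\tfrac3{16}(4+g^2)\Phi&=0, \label{Phi}\\
\ddot\Psi-g\dot\Psi-2\Psi&=0. \label{Psi}
\end{align}
With $\Gamma=\exp\int g\,d\tau$ and a constant $A_0$, the metric reads
\begin{equation}
ds^2=\Phi^{-4/3}\Big[-\Gamma\,(dt+A\,d\phi)^2+\frac{\Psi^2d\phi^2+dz^2}{\Gamma}\Big]+\frac{\Gamma}{c^2\Phi^4}\,d\tau^2,\qquad A=\frac{\dot\Psi}{\Gamma}+A_0 . \label{gen}
\end{equation}
The density and the pressure are
\begin{equation}
\kappa\rho=\frac{c^2\Phi^4}{\Gamma}\big[2+\dot g+g(w-g)\big],\qquad
\kappa P_r=\frac{c^2\Phi^4}{\Gamma}\big[1+u(u+w)-\tfrac14(u+g)^2\big], \label{matter}
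\end{equation}
with $u=-4\dot\Phi/(3\Phi)$ and $w=\dot\Psi/\Psi$. The vorticity is $\omega^2=c^2\Phi^4/\Gamma$, the modulus of the acceleration is $|\alpha|\omega$, and the shear vanishes.

All these steps are reversible. Therefore, \emph{every rigidly rotating solution with purely radial pressure has the form (\ref{gen})--(\ref{matter}), and any smooth $g$, with any positive solutions of (\ref{Phi}) and (\ref{Psi}), gives such a solution.}

\subsection{Solutions with a regular axis}

By Sec.~\ref{axis}, a regular axis requires $g$ to be odd and
\begin{equation}
\Gamma(0)=\Phi(0)=1,\qquad \dot\Phi(0)=\Psi(0)=0,\qquad \dot\Psi(0)=-A_0=1/c . \label{data}
\end{equation}
Conversely, under these conditions $\Gamma$, $\Phi$ and $A$ are even, $\Psi$ is odd and $A(0)=0$, so that the axis is regular.

The linear equations can be written as
\[
\frac{d}{d\tau}\frac{\dot\Phi}{\sqrt\Gamma}=\frac{3(4+g^2)\Phi}{16\sqrt\Gamma},\qquad \frac{d}{d\tau}\frac{\dot\Psi}{\Gamma}=\frac{2\Psi}{\Gamma}.
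\]
With the data (\ref{data}), $\Phi$ and $\Psi$ are thus positive and strictly increasing for $\tau>0$. In particular,
\begin{equation}
u<0\quad\text{for }\tau>0, \label{uneg}
\end{equation}
and the metric is nonsingular on the whole interval on which $g$ is given. \emph{Solutions with a regular axis are in one-to-one correspondence with the pairs formed by a constant $c>0$ and a smooth odd function $g$.}

The choice $g=\tau$ gives $\Phi=e^{3\tau^2/8}$ and $\Psi=\tau e^{\tau^2/2}/c$. Then $f=1$, $p=0$ and $\varepsilon=4$, which is van Stockum's dust.

\subsection{Integration by quadratures} \label{quad}

With another choice of the free data, no differential equation is left to solve. Let $(u(x),v(x))$ be a smooth plane curve with nonzero tangent. It is a trajectory of (\ref{system}) only if $\mathcal Uv_x=\mathcal Vu_x$, that is,
\begin{equation}
(u_x-v_x)\alpha^2+2(uv_x-vu_x)\alpha+(v^2-uv-1)u_x-v_x=0 . \label{quadratic}
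\end{equation}
This equation for $\alpha$ is algebraic, and its three coefficients never vanish together. Let $\alpha(x)$ be a smooth real root with $(\mathcal U,\mathcal V)\neq(0,0)$. Then (\ref{system}) holds with
\begin{equation}
d\tau=\frac{\mathcal U\,du+\mathcal V\,dv}{\mathcal U^2+\mathcal V^2},
\end{equation}
and the metric follows from
\begin{equation}
\ln f=2\!\int\!\alpha\,d\tau,\qquad \mu=2\!\int\!(u-\alpha)\,d\tau,\qquad \ln D=\!\int\! v\,d\tau,\qquad k=-wD-A_0f . \label{quadratures}
\end{equation}

Every solution arises in this way wherever $(\dot u,\dot v)\neq(0,0)$. If instead $u$ and $v$ are constant on an interval, $\mathcal U=0$ makes $\alpha$ constant too, and (\ref{quadratures}) gives exponentials of $\tau$. Intervals of these two kinds fill a dense set. For physically acceptable cylinders, the construction is made global in Sec.~\ref{global}.

\section{Bounded cylinders} \label{bounded}

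A \emph{bounded cylinder} means here a nonvacuum solution on $0\leq\tau\leq\tau_\Sigma$, with a regular axis, such that
\begin{equation}
0\leq P_r\leq\rho,\qquad P_r(\tau_\Sigma)=0 .
\end{equation}
It satisfies the weak, strong and dominant energy conditions.

\subsection{Constraints from the energy conditions} \label{constraints}

From (\ref{Grr}), $D''\geq0$. Hence $v>0$, and
\begin{equation}
E\equiv D'(r_\Sigma)=1+\kappa\int_0^{r_\Sigma}P_rDe^\mu dr\geq1 . \label{E}
\end{equation}
Equations (\ref{p}) and (\ref{uneg}) then give
\begin{equation}
p+\alpha^2<1 . \label{pbound}
\end{equation}
In particular, $\kappa P_r<\omega^2$ and $|\alpha|<1$.

Equation (\ref{beta}) reads $d(\beta B)/d\tau=-(\varepsilon-p)B/2$, so that $\beta\leq0$. Moreover $\beta_\Sigma<0$. Otherwise one would have $P_r\equiv\rho$, which was excluded in Sec.~\ref{axis}.

\subsection{Junction condition} \label{junction}

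The vacuum equations are $D''=0$, $(D\mathcal G^{-1}\mathcal G')'=0$ and $\mu'D'/D+Y=0$. In this subsection, $\alpha$, $\beta$, $v$, $\zeta$, $A$ and $B$ stand for their values on the boundary $\Sigma$.

Consider the constant coframe $\vartheta^0=f_\Sigma^{1/2}(dt+A\,d\phi)$, $\vartheta^1=f_\Sigma^{1/2}B\,d\phi$. On $\Sigma$, the interior metric satisfies
\[
\mathcal G=-(\vartheta^0)^2+(\vartheta^1)^2,\qquad \dot{\mathcal G}=-2\alpha(\vartheta^0)^2-4\vartheta^0\vartheta^1+2(v-\alpha)(\vartheta^1)^2 .
\]
In this frame, therefore,
\begin{equation}
\mathcal J\equiv\frac{D}{D'}\,\mathcal G^{-1}\mathcal G'\Big|_\Sigma=I+\frac1v\begin{pmatrix}-\zeta&2\\-2&\zeta\end{pmatrix}. \label{J}
\end{equation}
The eigenvalues of $\mathcal J$ are $1\pm n$, with
\begin{equation}
n^2=\frac{\zeta^2-4}{v^2}=1+\frac{4\beta}{v}<1 . \label{n}
\end{equation}
The second equality is equivalent to $p(\tau_\Sigma)=0$.

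For $r\geq r_\Sigma$, set $D=D_\Sigma+E(r-r_\Sigma)$ and $L=\ln(D/D_\Sigma)$. Then
\begin{equation}
\mathcal G=\mathcal G_\Sigma\exp(L\mathcal J),\qquad \mu=\mu_\Sigma+\tfrac12(n^2-1)L \label{ext}
\end{equation}
solves the vacuum equations. It is the Lewis metric, of the Weyl class for $n^2>0$ and of the Lewis class for $n^2<0$. By (\ref{J}) and (\ref{n}), the metric and its first derivatives are continuous across $\Sigma$. There is thus no surface layer.

\subsection{Causality} \label{causality}

Inside the fluid, $l=f(B^2-A^2)$ and $A>0$ for $\tau>0$. Outside, (\ref{ext}) gives
\begin{equation}
l=f_\Sigma e^L\Big\{(B^2-A^2)_\Sigma\cosh nL+\big[\zeta(A^2+B^2)-4AB\big]_\Sigma\frac{\sinh nL}{nv_\Sigma}\Big\}, \label{lext}
\end{equation}
where $\sinh(nL)/n$ means $L$ if $n=0$. Three cases occur.

(i) $\zeta_\Sigma\geq2$. By (\ref{zeta}), $d(\zeta-2)/d\tau\leq-(\zeta+2)(\zeta-2)$. Once below $2$, $\zeta$ therefore remains below $2$, and so $\zeta\geq2$ throughout the fluid. Then $d(B-A)/d\tau=(\zeta-2)B\geq0$, and $B-A$, which is positive near the axis, stays positive. In (\ref{lext}), the first term is positive and the second is nonnegative. Hence $g^{tt}=-l/D^2<0$ everywhere, and $t$ increases along every future-directed causal curve.

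(ii) $|\zeta_\Sigma|<2$. Now $n$ is imaginary, and the expression in braces is a sinusoid in $L$. It is not identically zero, since $A_\Sigma=B_\Sigma$ makes the square bracket negative. Thus $l<0$ somewhere.

(iii) $\zeta_\Sigma\leq-2$. Since $nv_\Sigma<|\zeta_\Sigma|$, the negative second term dominates at large $L$. Again $l<0$ somewhere.

Where $l<0$, the $\phi$ circles are timelike. Consequently, \emph{the matched spacetime is free of closed timelike curves if and only if $\zeta_\Sigma\geq2$.} Such a cylinder will be called \emph{causal}. For dust, $\zeta=1/(cr)$, and the known threshold $cr_\Sigma\leq1/2$ is recovered \cite{vS37,T74}.

\subsection{Mass and angular momentum} \label{mass}

Let $\zeta_\Sigma>2$, so that $0<n<1$. Unless stated otherwise, quantities are evaluated on $\Sigma$. The time is rescaled to $\hat t=Et$, which makes the exterior function $D$ have unit slope.

The eigenvector of $\mathcal J$ with eigenvalue $1-n$ has frame components $(1,\chi)$, with $\chi=(\zeta-nv)/2\in(0,1)$. It is proportional to
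\begin{equation}
\xi=\partial_{\hat t}-\Omega\,\partial_\phi,\qquad \Omega=-\frac{\chi}{E(B-\chi A)}<0 .
\end{equation}
By (\ref{ext}), $\xi$ is timelike out to infinity. It defines the star-fixed frame \cite{CNS21}, in which the fluid has angular velocity $\Omega$.

The Komar charge per unit $z$ of a Killing vector $\eta$ in the $(t,\phi)$ plane is $\mathcal K(\eta)=\frac14d\hat t(\mathcal J\eta)$. The mass and the angular momentum per unit length are
\[
\lambda=\mathcal K(\xi)=\frac{1-n}{4},\qquad j=-\tfrac12\mathcal K(\partial_\phi),
\]
so that $\mathcal K(\partial_{\hat t})=\lambda-2\Omega j$. Transforming (\ref{J}) back to the coordinates gives
\begin{equation}
dt(\mathcal J\partial_t)=\frac{2(\alpha B+A)}{vB},\qquad dt(\mathcal J\partial_\phi)=\frac{2(A^2+B^2-A\dot B)}{vB}. \label{components}
\end{equation}

By (\ref{zeta}), the function $A^2+B^2-A\dot B$ has derivative $\varepsilon AB$ inside the fluid, and it vanishes on the axis. It is therefore positive on $\Sigma$, whence $j<0$ and $\Omega j>0$.

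Next, insert $A=wB-1/c$, $E=cvB$ and (\ref{n}) into the first expression (\ref{components}). This yields
\[
4(\lambda-2\Omega j)=2-\frac{2\beta}{v}-\frac2E=2+4\lambda-8\lambda^2-\frac2E .
\]
Together with (\ref{E}), this is the exact virial identity
\begin{equation}
\lambda^2-\Omega j=\frac{E-1}{4E}=\frac{\kappa}{4E}\int_0^{r_\Sigma}P_rDe^\mu dr . \label{virial}
\end{equation}

The right-hand side vanishes only if $P_r\equiv0$. In that case (\ref{bianchi}) gives $\alpha=0$ wherever $\rho\neq0$, and there (\ref{system}), (\ref{p}) and (\ref{eps}) give $\varepsilon=4$. By continuity, $\varepsilon=4$ and $\alpha=0$ everywhere, so that $g=\tau$. Hence \emph{every causal cylinder with a Weyl class exterior satisfies}
\begin{equation}
0<\Omega j\leq\lambda^2, \label{ineq}
\end{equation}
\emph{with equality if and only if it is van Stockum's dust.} The equality for dust was already known. It is Eq.~(40) of Debbasch et al.\ \cite{D06}, written in other parameters.

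\subsection{Explicit form of all causal cylinders} \label{global}

In a causal cylinder, $\zeta\geq2$, and thus $v\geq2(1+\alpha)$. From $p\geq0$ it follows that
\[
0\leq-u\leq\frac{1-\alpha^2}{v}\leq\frac{1-\alpha}{2}<1 .
\]
Therefore $\dot u=u^2-\beta^2-1<0$. Also $\dot v=p-v\zeta<0$, because $p<1-\alpha^2<2(1+\alpha)\leq v$. So $X=u^2<1$ is a radial coordinate on the entire cylinder, and $v_u\equiv dv/du>0$.

Define $H(X)$ and $s(X)$ by
\begin{equation}
uv=-1+XH,\qquad \alpha=su .
\end{equation}
By the parity properties of Sec.~\ref{axis}, both functions are smooth at $X=0$. Since $v_u=1/X+H+2XH_X$, Eq.~(\ref{quadratic}) becomes $a_2s^2-2a_1s+a_0=0$, with
\begin{equation}
a_0=3H+2XH_X+XH(1-H),\qquad a_1=2+2X^2H_X,\qquad a_2=1-X+XH+2X^2H_X .
\end{equation}

The root can be identified once and for all. For $X>0$, the signs found above and $v-\alpha=\zeta+\alpha>1$ give
\[
a_1=Xv_u-uv>0,\qquad a_1-a_2s=-u\,(v-\alpha-\beta v_u)>0 .
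\]
On the axis, $a_1=2$ and $a_1-a_2s=2-s(0)$. The latter is positive, because $\varepsilon(0)=4[1-s(0)]\geq0$. Hence $a_1-a_2s=\sqrt{a_1^2-a_0a_2}>0$ everywhere, and
\begin{equation}
s=\frac{a_0}{a_1+\sqrt{a_1^2-a_0a_2}} . \label{s}
\end{equation}

Let $W=-\dot u=1-Xs(2-s)\geq1-X>0$. The quadratures (\ref{quadratures}) become
\begin{gather}
\ln f=-\int_0^X\frac{s}{W}\,dX,\qquad \mu=-\int_0^X\frac{1-s}{W}\,dX,\qquad dr=\frac{f\,dX}{2cW\sqrt X},\nonumber\\
D=\frac{\sqrt X}{c}\exp\int_0^X\frac{s(2-s)-H}{2W}\,dX,\qquad k=\frac fc-\frac{1+X-XH}{\sqrt X}\,D . \label{all}
\end{gather}
The matter variables and $\zeta$ are algebraic in $H$ and its derivatives:
\begin{gather}
p=X(H-s^2),\qquad \zeta=\frac{1-XH+2Xs}{\sqrt X},\nonumber\\
\varepsilon=2+W(1-2s-4Xs_X)+(1-2s)(1-XH+2Xs). \label{allmatter}
\end{gather}

Thus \emph{every causal cylinder is given, from its axis to its boundary, by (\ref{s})--(\ref{allmatter}).} Conversely, take any smooth $H$ on $[0,X_\Sigma]$, with $X_\Sigma<1$, $a_1>0$ and $a_1^2>a_0a_2$. By Sec.~\ref{quad} it generates a solution, whose axis is seen from (\ref{all}) to be regular. This solution is a causal cylinder exactly when $0\leq p\leq\varepsilon$ and $\varepsilon\not\equiv0$, with $p=0$ and $\zeta\geq2$ at $X_\Sigma$. Dust corresponds to $H=0$.

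\section{A two-parameter class with positive pressure} \label{family}

It remains to show that bounded cylinders other than dust exist. Choose
\begin{equation}
g=\frac Gb\tan\theta,\qquad \theta=b\tau\in[0,\pi/2),\qquad b>0,\quad 0<G<1, \label{gfam}
\end{equation}
with the data (\ref{data}). The constant $c$ only fixes the unit of length.

\subsection{Solving for the metric functions}

Define
\begin{equation}
\gamma=\frac{G}{b^2},\qquad \delta=\sqrt{\gamma^2-\gamma+1},\qquad \sigma=\frac{2-\gamma-2\delta}{4}.
\end{equation}
The number $\sigma$ is the negative root of $\sigma(\sigma-1)+\gamma\sigma/2=3\gamma^2/16$. The other root, $\sigma+\delta$, is positive.

By (\ref{Phi}) and (\ref{Psi}), both $\Phi\cos^{-\sigma}\theta$ and $\Psi$ satisfy an equation of the form
\begin{equation}
y_{\theta\theta}-m\tan\theta\,y_\theta-\Lambda y=0 . \label{hyp}
\end{equation}
For the former, $m=1-\delta$ and $\Lambda=\sigma+3/(4b^2)$. For the latter, $m=\gamma$ and $\Lambda=2/b^2$. In the variable $\sin^2\theta$, Eq.~(\ref{hyp}) is hypergeometric, with parameters $(m\pm\sqrt{m^2-4\Lambda})/4$ and $1/2$. Therefore
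\begin{align}
\Gamma&=\cos^{-\gamma}\theta, \label{famG}\\
\Phi&=\cos^\sigma\theta\;{}_2F_1\big(\phi_+,\phi_-;\tfrac12;\sin^2\theta\big),\\
\Psi&=\frac{\sin\theta}{bc}\;{}_2F_1\big(\psi_++\tfrac12,\psi_-+\tfrac12;\tfrac32;\sin^2\theta\big), \label{famPsi}
\end{align}
where
\[
4\phi_\pm=1-\delta\pm\sqrt{(1-\delta)^2-4\sigma-3/b^2},\qquad 4\psi_\pm=\gamma\pm\sqrt{\gamma^2-8/b^2}.
\]
Each pair is either real or complex conjugate, so the functions are real. Inserted into (\ref{gen}) and (\ref{matter}), they give the solution with no integral left. The axis is regular because $g$ is odd.

\subsection{Energy density}

Let $Z=\zeta+b\tan\theta$. Equation (\ref{eps}) becomes $\varepsilon=2+G+gZ$. The function $Z$ tends to $+\infty$ at the axis. At a first zero of $Z$, Eq.~(\ref{zeta}) would give
\[
\dot Z=4-(2+G)-b^2\tan^2\theta+\frac{b^2}{\cos^2\theta}=2-G+b^2>0,
\]
which is impossible. Hence $Z>0$, and
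\begin{equation}
\varepsilon>2+G\qquad\text{for }0<\theta<\pi/2 . \label{epsbound}
\end{equation}
On the axis, $\varepsilon=2+2G$. The argument also holds for $G=1$.

\subsection{Behaviour of the pressure and existence of the boundary} \label{pressure}

The pressure cannot remain nonnegative up to $\theta=\pi/2$. Indeed, this is a regular singular point of (\ref{Phi}) and (\ref{Psi}). The exponents of $\Phi$ in $\cos\theta$ are $\sigma<0$ and $\sigma+\delta>0$. Since $\Phi\geq1$, it behaves as a positive multiple of $\cos^\sigma\theta$. The exponents of $\Psi$ are $0$ and $1-\gamma$. So, up to a possible logarithm, $D=\Psi\Phi^{-4/3}$ is bounded by a multiple of $\cos\theta$ raised to the smaller of the two powers
\[
-\frac{4\sigma}{3}\qquad\text{and}\qquad 1-\gamma-\frac{4\sigma}{3}=\frac{2\delta-2\gamma+1}{3}.
\]
Both are positive, the second because $4\delta^2=(2\gamma-1)^2+3$. Thus $D\to0$ as $\theta\to\pi/2$. If $P_r$ were nonnegative throughout, (\ref{Grr}) would instead give $D'\geq1$. Hence $P_r<0$ somewhere.

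The sign of $\alpha$ is obtained from $2\alpha=u+g$ and (\ref{system}), which give $2\dot\alpha=\alpha(3\alpha-2g)+\dot g-1$. With $M=\exp\int_0^\tau(g-3\alpha/2)\,d\tau$, this is
\begin{equation}
\frac{d(M\alpha)}{d\tau}=\frac M2\Big(\frac{G}{\cos^2\theta}-1\Big). \label{alpha}
\end{equation}
Starting from zero, $M\alpha$ decreases until the point $\tau_*$ where $\sin^2\theta=1-G$, and it increases afterwards. So $\alpha$ is negative at first and changes sign at most once.

By (\ref{bianchi}) and (\ref{epsbound}), $\dot Q$ has the sign of $-\alpha$. Since $Q(0)=0$ and $Q$ is negative somewhere, the change of sign of $\alpha$ does occur. The function $Q$ therefore rises to a single maximum and then decreases strictly. It has exactly one positive zero $\tau_\Sigma$, which is simple and satisfies $\tau_*<\tau_\Sigma<\pi/(2b)$.

On $[0,\tau_\Sigma]$ one has $P_r\geq0$, which is all that the bound (\ref{pbound}) requires. Combining it with (\ref{epsbound}) gives
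\begin{equation}
0<P_r<\frac{\rho}{2+G}\qquad\text{for }0<\tau<\tau_\Sigma . \label{DEC}
\end{equation}
Every member of the class is thus a bounded cylinder, with exterior (\ref{ext}).

\subsection{Range of the exterior fields} \label{range}

Fix $b$. The solution depends smoothly on $G$, and so does the simple zero $\tau_\Sigma$. For $G=1$, Eq.~(\ref{alpha}) gives $\alpha>0$, hence $Q<0$, for all $\tau>0$. By continuity, $\tau_\Sigma\to0$ as $G\to1^-$. In this limit $\zeta_\Sigma\to\infty$ and, by (\ref{n}), $n\to1$. All the members with $G$ close enough to $1$ are therefore causal.

On the other hand, (\ref{zeta}) and (\ref{epsbound}) give $\ddot B<2B$. Sturm comparison then yields $\zeta<\sqrt2\coth(\sqrt2\tau)$. Since $\tau_\Sigma>\tau_*>\sqrt{1-G}/b$,
\begin{equation}
1-G\geq b^2/2\quad\Longrightarrow\quad\zeta_\Sigma<\sqrt2\coth1<2 . \label{fast}
\end{equation}

For $b\leq1$, this applies at $G=1/2$. There is then a largest $G_0\in(1/2,1)$ at which $\zeta_\Sigma=2$, and thus $n=0$. On $G_0<G<1$ the cylinders are causal, and $n$ takes every value in $(0,1)$.

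\subsection{An elementary member}

Take $\gamma=4$ and $b^2=(11+5\sqrt{13})/136$, so that $G=(11+5\sqrt{13})/34<1$. Then $\delta=\sqrt{13}$, and the series for $\Phi$ terminates. With $\nu^2=2/b^2-4=(20\sqrt{13}-56)/3$, the solution is
\begin{equation}
\Gamma=\frac1{\cos^4\theta},\qquad
\Phi=\frac{1+(\sqrt{13}-3)\sin^2\theta}{(\cos\theta)^{(1+\sqrt{13})/2}},\qquad
\Psi=\frac{\nu\sinh\nu\theta+\tan\theta\cosh\nu\theta}{(1+\nu^2)\,bc\,\cos^2\theta}.
\end{equation}
The numerator of $\Phi$ satisfies (\ref{hyp}) with $m=1-\sqrt{13}$ and $\Lambda=2(\sqrt{13}-3)$. The numerator of $\Psi$ satisfies $y_{\theta\theta}=(\nu^2+2/\cos^2\theta)y$, which is equivalent to (\ref{Psi}).

This cylinder is regular and obeys (\ref{DEC}). However, $(1-G)/b^2=(10\sqrt{13}-34)/3>1/2$. By (\ref{fast}), its spacetime contains closed timelike curves, like that of a rapidly rotating van Stockum cylinder.

\subsection{Summary of the class}

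For all $b>0$ and $0<G<1$, the metric (\ref{gen}), with (\ref{data}) and (\ref{famG})--(\ref{famPsi}), is an exact solution with $P_z=P_\phi=0$. It has the following properties:
\begin{itemize}
\item The axis is smooth, with no conical defect.
\item The density is positive. The pressure vanishes on the axis and at a finite radius, and $0<P_r<\rho/2$ in between.
\item The boundary matches a Lewis vacuum without a surface layer.
\item For each $b\leq1$, every mass parameter $0<\lambda<1/4$ is realized by a member without closed timelike curves. These members have $0<\Omega j<\lambda^2$.
\end{itemize}

\section{Conclusions} \label{concl}

The rigidly rotating cylinder with purely radial pressure has been integrated in general. Of the three classes of Ref.~\onlinecite{C22}, the first solves a problem with an additional azimuthal stress, the third has no regular axis, and the second is the whole solution set. This set is described by the linear equations (\ref{Phi}) and (\ref{Psi}), or by the quadratures of Sec.~\ref{quad}. All its causal bounded members are contained in (\ref{s})--(\ref{allmatter}).

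Radial pressure requires neither a negative sign nor any weakening of the regularity condition. The closed-form class has a smooth axis, a positive pressure and a finite radius, and it satisfies the standard energy conditions. Among causal cylinders of given mass per unit length with a Weyl class exterior, van Stockum's dust is the only one that maximizes $\Omega j$.

No equation of state has been imposed: the ratio $h$ follows from the generating function. Which material laws are compatible with a finite boundary, and whether these cylinders are stable, are questions left open.

\end{document}
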